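\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb,amsmath,amsthm,enumerate}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calD}{\mathcal{D}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\PGamL}{\mathrm{P\Gamma L}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Fpt}{F_{\mathrm{pt}}}
\newcommand{\Fhyp}{F_{\mathrm{hyp}}}
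\newcommand{\Fcol}{F_{\mathrm{col}}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nm}{N}
\DeclareMathOperator{\im}{Im}

\title{Cubic $(p-3)$-folds with an Order-$p$ Automorphism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
He, Li, Wang and Zheng determined the full automorphism groups of smooth cubic fourfolds with an automorphism of order $7$. We treat smooth cubics of dimension $p-3$ with an automorphism of order $p$, for every prime $p\ge 11$. Either the Sylow $p$-subgroup is normal, or the cubic belongs to an explicit list, for which we give equations and full automorphism groups. The $L_2(7)$-pencil extends in two ways, through finite projective spaces and through cuspidal representations of $\PGL_2(p)$. We decide exactly which cuspidal representations have a smooth invariant cubic. When $-2$ is a primitive root modulo $p$, as it is for $p=7$, we also list all the groups with a normal Sylow $p$-subgroup. For example, exactly thirteen groups occur for $p=13$ and exactly eight for $p=23$.
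\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\emph{Notation}:
\begin{enumerate}
\item Unless stated otherwise, $p\ge 11$ is a prime and $V=\CC^{p-1}$. The largest power of $2$ dividing $p+1$ is $2^a$.
\item $C_n$ is a cyclic group of order $n$, $\mu_n$ is the group of $n$-th roots of unity, and $L_d(q)=\mathrm{PSL}_d(\FF_q)$.
\item For a cubic form $F$, the group of linear maps fixing $F$ is $\Aut(F)$. The form is called smooth if its zero locus $Z(F)$ is smooth.
\item A linear map is called regular if it has no repeated eigenvalue.
\end{enumerate}

\section{Introduction}

The symmetries of smooth complex cubic hypersurfaces are well understood in low dimension. Laza--Zheng \cite{LZ} classified the symplectic automorphism groups of cubic fourfolds, and Yang--Yu--Zhu \cite{YYZ} found the groups that act on cubic fourfolds and fivefolds. The starting point of this paper is the following result \cite[Theorem 1.2]{HLWZ}, in which $F_{21}=C_7\rtimes C_3$.

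\begin{thm}[He--Li--Wang--Zheng]\label{thm:seven}
The full automorphism groups of smooth cubic fourfolds with an order-$7$ automorphism are $F_{21}$, $F_{21}\rtimes C_2$, $F_{21}\rtimes C_6$, $L_2(7)$, $L_2(7)\rtimes C_2$, $A_7$ and $S_7$.
\end{thm}

Fu--Wang--Zheng \cite{FWZ} have since classified the full automorphism groups of all smooth cubic threefolds and fourfolds. In arbitrary dimension, Gonz\'alez-Aguilera--Liendo \cite{GL} determined the possible prime orders of automorphisms. Full groups have been computed for special cubics, such as the Klein cubics \cite{GLMV} and the $L_2(p)$-invariant cubics of Adler \cite{Adl81,Adl92}.

Theorem \ref{thm:seven} is the case $p=7$ of a problem about cubics in $p-1$ variables with an automorphism of order $p$. This is the smallest number of variables in which $S_p$ and $\PGL_2(p)$ have faithful representations. We study the problem for all larger primes. The answer involves four kinds of forms.

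\begin{itemize}
\item The form $K=\sum_{c\in\FF_p^\times}x_c^2x_{-2c}$ is a sum of Klein forms. Let $\Gamma$ be the group of monomial matrices fixing $K$.
\item Suppose that $p=(q^d-1)/(q-1)$ with $q$ a prime power and $d\ge3$. Index variables $x_i$ by the points of $\PP^{d-1}(\FF_q)$, and let $H$ run over its hyperplanes. On the space $\sum x_i=0$, put
\[
\Fpt=\sum_i x_i^3,\qquad \Fhyp=q^{-3(d-2)/2}\sum_H\Big(\sum_{i\in H}x_i\Big)^3 .
\]
\item A character $\eta$ of $C_{p+1}$ with $\eta^2\ne1$ gives a cuspidal representation $\pi_\eta$ of $\PGL_2(p)$, of dimension $p-1$. If $2^a$ divides the order of $\eta$, there is an invariant cubic $F_\eta$. If in addition $p\equiv3\pmod 4$, there is a cubic $F'_\eta$ transforming by the sign character of $\PGL_2(p)$. Both are unique up to scalars, see \S\ref{sub:trilinear}.
\item For $p\equiv3\pmod 8$, respectively $p\equiv 1\pmod 8$, let $f$ be Adler's invariant cubic on a Weil representation of $L_2(p)$ of dimension $(p-1)/2$, respectively $(p+1)/2$. In the second case there is also an invariant quadric $Q$, see \S\ref{sub:weil}.
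\end{itemize}

\begin{thm}\label{thm:main}
Let $p\ge11$ be prime, and let $X=Z(F)\subset\PP^{p-2}$ be a smooth cubic with an automorphism of order $p$. In suitable coordinates, exactly one of the following holds.
\begin{enumerate}[(1)]
\item $\Aut(X)$ has a normal abelian Sylow $p$-subgroup. If $\Aut(F)$ contains a regular element of order $p$, then $F=K+R$, where $R$ is a combination of squarefree monomials $x_{c_1}x_{c_2}x_{c_3}$ with $c_1+c_2+c_3=0$, and $\Aut(F)$ is the stabilizer of $R$ in $\Gamma$.
\item $X$ is the Clebsch cubic $\sum_{i=1}^px_i=\sum_{i=1}^px_i^3=0$, and $\Aut(X)=S_p$.
\item $p=(q^d-1)/(q-1)$ with $d\ge3$, and $F=\Fpt+t\Fhyp$ with $t\in\CC^\times$. Here
\[
\Aut(X)=\begin{cases}\PGamL_d(q)&\text{if }t\ne\pm1,\\ \PGamL_d(q)\rtimes C_2&\text{if }t=\pm1.\end{cases}
\]
\item $F=F_\eta$, where $\eta$ has order $2^a$ or $3\cdot2^a$ and $\eta^4\ne1$. Here $\Aut(X)=\PGL_2(p)$.
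\item $p\equiv3\pmod4$ and $F=F_\eta+tF'_\eta$, with $\eta$ as in (4) and $t\in\CC^\times$. For $p=11$ we exclude the Clebsch cubic. Here $\Aut(X)=L_2(p)$.
\item $p\equiv1,3\pmod8$ and $F=f(x)+\ell(y)Q(x)+h(y)$, with $\ell$ linear and $h$ cubic. If $p\equiv3\pmod 8$, then $\ell=0$ and $h$ is not equivalent to $f$. Here $\Aut(X)=L_2(p)\times\Aut(h,\ell)$, where $\Aut(h,\ell)$ is the stabilizer of $\ell$ in $\Aut(h)$.
\item $p\equiv3\pmod8$ and $F=f(x)+f(y)$. Here $\Aut(X)=\big((\mu_3\times L_2(p))\wr C_2\big)/\mu_3$.
\end{enumerate}
\end{thm}

The next theorem is the converse.

\begin{thm}\label{thm:converse}
Every smooth cubic with an equation as in (2)--(7) has the automorphism group stated there. The cubics in (2), (4) and (7) are smooth, and so is the general member of each family in (3), (5) and (6). The members $t=\pm1$ in (3) are smooth when $q\equiv3\pmod4$.
\end{thm}

For $p=7$, the pencils in (3) and (5) coincide through $L_3(2)\cong L_2(7)$, and give the $L_2(7)$-pencil of \cite{HLWZ}. The cubic with group $A_7$ is the only case of Theorem \ref{thm:seven} with no analogue for larger primes.

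The main difficulty is the smoothness of $F_\eta$, because this form has no parameter to vary. We express its coefficients as character sums, evaluate one of them, and reduce modulo $2$.

\begin{thm}[= Theorem \ref{thm:cusp}]
The representation $\pi_\eta$ has a smooth invariant cubic if and only if $\eta$ has order $2^a$ or $3\cdot2^a$.
\end{thm}

\begin{cor}\label{cor:pgl}
The group $\PGL_2(p)$ acts faithfully on a smooth cubic of dimension $p-3$ if and only if $p\not\equiv1\pmod{12}$. It is the full automorphism group of such a cubic if and only if $p\equiv7\pmod8$ or $p\equiv2\pmod3$.
\end{cor}

When $-2$ is a primitive root modulo $p$, every element of order $p$ is regular. For these primes Theorem \ref{thm:solvable} lists exactly the groups that occur in case (1). We record the two smallest instances.

\begin{cor}\label{cor:examples}
The full automorphism groups of smooth cubic tenfolds with an order-$13$ automorphism are exactly the thirteen groups
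\[
C_{13}\rtimes C_e\ (e\mid12),\quad C_{91}\rtimes C_e\ (e=3,6,12),\quad C_{1365}\rtimes C_{12},\quad L_3(3),\quad L_3(3)\rtimes C_2,\quad S_{13}.
\]
For smooth cubics of dimension $20$ with an order-$23$ automorphism, they are exactly the eight groups
\[
C_{23}\rtimes C_e\ (e\mid22),\quad C_{(2^{22}-1)/3}\rtimes C_{22},\quad L_2(23),\quad\PGL_2(23),\quad S_{23}.
\]
\end{cor}

\begin{rmk}
Two points are not settled here. First, for $q\not\equiv3\pmod4$ we do not decide whether the two members $t=\pm1$ in (3) are smooth. The first prime affected is $31$. Second, when $-2$ has order $n<p-1$ modulo $p$, we do not turn case (1) into a list. Such a list would have to cover the sum of a Klein form in $n$ variables and an arbitrary smooth cubic in $p-1-n$ variables.
\end{rmk}

\begin{rmk}
The proof uses the classification of finite simple groups, through the theorem of Blau--Zhang \cite{BZ}. The forms $f$ are due to Adler, and the cubic $Z(f)$ for $p=19$ was studied by Iliev--Roulleau \cite{IR}. The pencils in (3) are not new either. They correspond to the commutative algebras whose automorphism groups were studied by Harada \cite{Har} and Suzuki \cite{Suz}. We prove what we need about both families.
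\end{rmk}

\section{Preliminary: Smooth Cubics and Linear Groups}

\subsection{Two Smoothness Criteria}
Let $F$ be a smooth cubic form on $V$, and put $X=Z(F)$ and $G=\Aut(F)$. By \cite{MM}, the group $G$ is finite and $\Aut(X)=G/\mu_3$. So an order-$p$ automorphism of $X$ lifts to an element of order $p$ in $G$. Since $\dim V<p$, all $p$-subgroups of $G$ are abelian. The following lemma is standard, compare \cite{GL}.

\begin{lem}\label{lem:eigen}
For $g\in G$ with eigenspaces $V_\lambda$, we have $\dim V_\lambda\le\dim V_{\lambda^{-2}}$. Equality holds if $g$ has odd order. An involution in $G$ has nonnegative trace.
\end{lem}
\begin{proof}
For $v\in V_\lambda$, the differential $dF_v$ vanishes on every eigenspace other than $V_{\lambda^{-2}}$. Its remaining components are $\dim V_{\lambda^{-2}}$ quadrics with no common zero in $\PP(V_\lambda)$. This gives the inequality. For odd $n$ the map $\lambda\mapsto\lambda^{-2}$ permutes $\mu_n$, which forces equality. The last claim is the case $\lambda=-1$.
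\end{proof}

In particular, the eigenvalues of a regular element of order $p$ are the primitive $p$-th roots of unity. If $-2$ is a primitive root modulo $p$, every element of order $p$ in $G$ is regular.

Fix an extension $\nu$ of the $2$-adic valuation to $\CC$, with $\nu(2)=1$. Let $\calO$ be its valuation ring and $\fm$ the maximal ideal.

\begin{lem}\label{lem:two}
A cubic form over $\calO$ that is congruent to $K$ modulo $\fm$ is smooth.
\end{lem}
\begin{proof}
Scale a singular point so that its coordinates lie in $\calO$, but not all in $\fm$. The derivative with respect to $x_{-2c}$ is congruent to $x_c^2$. So every $x_c$ lies in $\fm$, a contradiction.
\end{proof}

\subsection{Linear Groups of Small Degree}
We need the quasisimple case of the theorem of Blau--Zhang, in the form given in \cite[Theorem 2.1]{GHT}.

\begin{thm}\label{thm:BZ}
Let $H$ be a finite quasisimple group of order divisible by a prime $p\ge11$. Suppose that $H$ has a faithful absolutely irreducible module of dimension $n<p$ in characteristic $p$. Then one of the following holds.
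\begin{enumerate}[(a)]
\item $n=p-1$, and $(H,p)$ is $(\SU_d(q),\frac{q^d+1}{q+1})$, $(3J_3,19)$ or $(M_{11},11)$.
\item $n=p-1$, and $H$ is $\mathrm{Sp}_{2d}(q)$ with $q$ odd, $2M_{12}$, $2M_{22}$, $6\,\mathrm{Suz}$, $2G_2(4)$ or $2\mathrm{Ru}$.
\item $n=p-2$, and $(H,p)$ is $(L_d(q),\frac{q^d-1}{q-1})$, $(A_p,p)$, $(M_{11},11)$ or $(M_{23},23)$.
\item $(H,p)=(J_1,11)$.
\item $H/Z(H)$ is of Lie type in characteristic $p$.
\end{enumerate}
\end{thm}

We also use the following facts about the nontrivial irreducible complex representations of degree less than $p$ of these groups, see \cite{TZ,Ger,Atlas}. By the deleted permutation module we mean the hyperplane $\sum x_i=0$ in a permutation module of degree $p$.
\begin{enumerate}[(F1)]
\item For $A_p$, $M_{23}$ and $L_d(q)$ with $d\ge3$, the only one is the deleted permutation module. For $J_1$ there is none.
\item For $M_{11}$, those other than the deleted permutation module have degree $10$ and trace $-2$ on involutions.
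\item For $L_2(q)$ with $p=q+1$, those other than the deleted permutation module have degree $p-2$. An element of order $p$ then has as eigenvalues all $p$-th roots of unity except one pair $\lambda\neq\lambda^{-1}$.
\item For $3J_3$, they have degree $18$ and irrational trace on elements of order $5$.
\item For $\SU_d(q)$, where $d\geq 3$ is odd, the only one has degree $p-1$ and character
\[
g\longmapsto-\frac1{q+1}\sum_{\lambda^{q+1}=1}(-q)^{\dim\ker(g-\lambda)} .
\]
\end{enumerate}

\section{Cubics with $L_2(p)$-Action}

\subsection{Trilinear Forms on Cuspidal Representations}\label{sub:trilinear}
Put $k=\FF_p$ and $E=\FF_{p^2}$, with conjugation $z\mapsto\bar z$, norm $\Nm$ and trace $\Tr$. Let $U<E^\times$ be the kernel of the norm, and let $T=E^\times/k^\times\cong C_{p+1}$. Choose $\delta\in E^\times$ with $\bar\delta=-\delta$. Its class is the involution of $T$. Let $\varphi$ be the Legendre symbol, so that $\varepsilon=\varphi\circ\Nm$ is the quadratic character of $T$. Let $\psi$ be a nontrivial additive character of $k$. Multiplicative characters are taken to vanish at $0$.

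Let $\eta$ be a character of $T$ with $\eta^2\ne1$. We call $\eta$ \emph{odd} if $\eta(\delta)=-1$, or equivalently if $2^a$ divides its order.

We recall the representation $\pi_\eta$ from \cite{PS}. Its character $\chi$ equals $-1$ on nontrivial unipotent elements and $0$ on nontrivial split elements. On the nonsplit torus $T$ it is the regular character minus $\eta+\eta^{-1}$. Twisting $\pi_\eta$ by the sign character gives $\pi_{\eta\varepsilon}$. The irreducible representations of $L_2(p)$ of dimension $p-1$ are the restrictions of the $\pi_\eta$ with $\eta^4\ne1$.

The Kirillov model of $\pi_\eta$ has an orthonormal basis $(e_c)_{c\in k^\times}$. The elements $n(b)=\left(\begin{smallmatrix}1&b\\0&1\end{smallmatrix}\right)$, $d(t)=\left(\begin{smallmatrix}t&0\\0&1\end{smallmatrix}\right)$ and $w=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$ act by
\[
n(b)e_c=\psi(bc)e_c,\qquad d(t)e_c=e_{c/t},\qquad we_c=\sum_{c'}J(cc')e_{c'},
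\]
where
\[
J(t)=-\frac1p\sum_{\Nm z=t}\psi(\Tr z)\eta(z).
\]

\begin{lem}\label{lem:tri}
If $\eta^3=1$, then $\pi_\eta$ has no nonzero invariant trilinear form. Otherwise it has a unique one up to scalars, which is symmetric if $\eta$ is odd and alternating if not.
\end{lem}
\begin{proof}
There are $p^2-1$ nontrivial unipotent elements and $p(p-1)/2$ nonsplit tori. The sum $\sum_{t\in T\setminus1}\chi(t)^3$ equals $8-2(p+1)$ if $\eta^3=1$, and $8$ otherwise. So the average of $\chi^3$ over $\PGL_2(p)$ is $0$ or $1$ respectively.

In the second case $\sum_{t\in T\setminus1}\chi(t)\chi(t^2)=-4-2(p+1)\eta(\delta)$. A transposition of the arguments acts on the invariant form by the average of $\chi(g)\chi(g^2)$, which is
\[
\frac{(p-1)^2+(p^2-1)-p(p-1)\big(2+(p+1)\eta(\delta)\big)}{p(p^2-1)}=-\eta(\delta).\qedhere
\]
\end{proof}

For odd $\eta$ this defines $F_\eta$. The character $\eta\varepsilon$ is then odd exactly when $p\equiv3\pmod4$, and its invariant cubic is $F'_\eta$. The $L_2(p)$-invariant cubics are therefore spanned by $F_\eta$ if $p\equiv1\pmod4$, and by $F_\eta$ and $F'_\eta$ if $p\equiv3\pmod4$.

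Assume that $\eta$ is odd, and let $\Theta$ be the invariant trilinear form. For $\mathbf c=(c_1,c_2,c_3)\in(k^\times)^3$, write $\Theta(\mathbf c)=\Theta(e_{c_1},e_{c_2},e_{c_3})$. This number vanishes unless $c_1+c_2+c_3=0$, and it does not change when $\mathbf c$ is rescaled.

\begin{lem}\label{lem:coeff}
One can scale $\Theta$ so that $\Theta(\mathbf c)^2=S(\mathbf c)$ whenever $c_1+c_2+c_3=0$, where
\[
S(\mathbf c)=p+\sum_{u,u'\in U}\eta(uu')\,\eta^{-3}(c_1u+c_2u'+c_3).
\]
We have $S(\mathbf c)\in\calO$. If $\eta$ has order $2^a$, then $S(\mathbf c)\in\fm$.
\end{lem}
\begin{proof}
The substitution $z\mapsto-\bar z$ shows that $J$ is real. So complex conjugation of coordinates normalizes the image of $\pi_\eta$, and we may take all $\Theta(\mathbf c)$ real. Up to a positive constant, $\Theta(\mathbf c)^2$ is then the squared length of the projection of $e_{c_1}\otimes e_{c_2}\otimes e_{c_3}$ to the invariant line. Thus it is proportional to $\sum_g\prod_i\langle ge_{c_i},e_{c_i}\rangle$.

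The Borel subgroup contributes $p$ to this sum. The other elements are uniquely of the form $n(b)d(t)wn(b')$, and they contribute
\[
p^2\sum_{t\in k^\times}\prod_{i=1}^3J(tc_i^2)=-\frac1p\sum_{u,u'\in U}\eta(uu')\sum_{z\in E^\times}\psi\big(\Tr(z(c_1u+c_2u'+c_3))\big)\eta^3(z).
\]
Summing over the cosets of $k^\times$ gives $\sum_z\psi(\Tr(zy))\eta^3(z)=p\,\eta^3(\delta)\eta^{-3}(y)=-p\,\eta^{-3}(y)$. This proves the formula, and shows that $S(\mathbf c)$ is an algebraic integer.

If $c_1u+c_2u'+c_3=0$, then $\Nm(c_1u+c_3)=(c_1+c_3)^2$. This gives $\Tr u=2$, so $u=u'=1$. When $\eta$ has order $2^a$, all other terms are congruent to $1$ modulo $\fm$. Hence $S(\mathbf c)\equiv p+(p+1)^2-1\equiv0$.
\end{proof}

\subsection{Calculation of One Coefficient}
We now evaluate $S_0=S(1,1,-2)$. Put $\im z=(z-\bar z)/2\delta\in k$ and $s(z)=\varphi(\im z)$. For a character $\lambda$ of $E^\times$ that restricts to $\varphi$ on $k^\times$, the product $s\lambda$ is a function on $T$. Its sum
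\[
\calE(\lambda)=\sum_{\xi\in T}s(\xi)\lambda(\xi)
\]
is a classical Eisenstein sum, see \cite{BEW}. Multiplying it by the quadratic Gauss sum of $k$ gives the Gauss sum $\sum_{z\in E^\times}\psi(\im z)\lambda(z)$. Together with the substitution $\xi\mapsto\bar\xi$, this gives
\begin{equation}\label{eq:eis}
|\calE(\lambda)|^2=p,\qquad\calE(\lambda\varepsilon)=\varphi(-1)\calE(\lambda^{-1}).
\end{equation}

Let $\gamma$ generate $E^\times$, and choose $\zeta\in\CC$ with $\zeta^2=\eta(\gamma)$. Since $\eta$ is odd, $\zeta^{p+1}=-1$. So $\rho(\gamma)=\zeta$ defines a character of $E^\times$ with $\rho^2=\eta$ that restricts to $\varphi$ on $k^\times$.

\begin{prop}\label{prop:S0}
We have $S_0=|\calE(\rho)-\calE(\rho^3)|^2$.
\end{prop}
\begin{proof}
Changing the signs of $u$ and $u'$ gives $S_0=p+\sum\eta(uu')\eta^{-3}(u+u'+2)$. The image of $U$ in $T$ is the subgroup of squares. So the pairs with $u+u'=0$ contribute $\kappa$, where $\kappa=p+1$ if $\eta^2=\varepsilon$ and $\kappa=0$ otherwise. Note that $\kappa\ne0$ forces $\varphi(-1)=-1$.

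For $z\ne0$, the pairs with $u+u'=z$ are the pairs $(zy,z\bar y)$ with $\Tr y=1$ and $\Nm y=1/\Nm z$. There are $1-\varphi(1-4/\Nm z)$ of them, and each has $\eta(uu')=\eta(z)^2$. Substituting $z=2x/(1-x)$, we obtain
\begin{equation}\label{eq:S0}
S_0=p+\kappa+\sum_{x\in E\setminus\{0,1\}}\Big(1-\varphi\big((\Tr x-1)\Nm x\big)\Big)\eta\big(x^2(1-x)\big).
\end{equation}
The terms with $x\in k$ add up to $p-1+\varphi(-1)$.

The map $x\mapsto(\alpha,\beta)=(x,1-x)$ is a bijection from $E\setminus k$ to the set of pairs in $T^2$ for which $1,\alpha,\beta$ are distinct. We have $\im(x(1-x))=(1-\Tr x)\im x$ and $\im((1-x)/x)=-\im x/\Nm x$. So the summand in \eqref{eq:S0} equals
\[
\Phi(\alpha,\beta)=\big(1-s(\alpha\beta)s(\beta/\alpha)\big)\eta(\alpha^2\beta).
\]
This expression is well defined on all of $T^2$. Its sum over the pairs with $\alpha=1$ is $1$. Its sum over the pairs with $\alpha=\beta\ne1$ is $-1$. Its sum over the pairs with $\beta=1\ne\alpha$ is
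\[
\sum_{\alpha\ne1}\big(1-\varphi(-1)\varepsilon(\alpha)\big)\eta^2(\alpha)=-1+\varphi(-1)+\kappa .
\]
Therefore
\[
S_0=2p+\sum_{T^2}\Phi=2p-\sum_{\alpha,\beta\in T}s(\alpha\beta)s(\beta/\alpha)\eta(\alpha^2\beta).
\]

Now put $\xi=\alpha\beta$ and $\xi'=\beta/\alpha$, so that $\eta(\alpha^2\beta)=\rho^3(\xi)\rho^{-1}(\xi')$. Each pair $(\xi,\xi')\in T^2$ arises $1+\varepsilon(\xi\xi')$ times. By \eqref{eq:eis}, the last sum equals
\[
\calE(\rho^3)\calE(\rho^{-1})+\calE(\rho^3\varepsilon)\calE(\rho^{-1}\varepsilon)=\calE(\rho^3)\overline{\calE(\rho)}+\overline{\calE(\rho^3)}\calE(\rho).
\]
Since $2p=|\calE(\rho)|^2+|\calE(\rho^3)|^2$, the proposition follows.
\end{proof}

\begin{lem}\label{lem:val}
If $\eta$ has order $2^a$, then $\nu(S_0)=2$. If $\eta$ has order $3\cdot2^a$, then $\nu(S_0)<2$.
\end{lem}
\begin{proof}
Put $\Delta=\calE(\rho)-\calE(\rho^3)=\sum_{j=1}^ps(\gamma^j)(\zeta^j-\zeta^{3j})$. In this sum $s(\gamma^j)=\pm1$, and $1-\zeta^2$ divides $\zeta^j-\zeta^{3j}$. Replacing all the signs by $1$ and using $\zeta^{p+1}=-1$, we get
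\[
\Delta\equiv\frac2{1-\zeta}-\frac2{1-\zeta^3}=\frac{2\zeta(1+\zeta)}{1-\zeta^3}\pmod{2(1-\zeta^2)\calO}.
\]
In the first case $\zeta$ has order $2^{a+1}$. Then $\nu(1+\zeta)=\nu(1-\zeta^3)$ and $\nu(1-\zeta^2)>0$, so $\nu(\Delta)=1$. In the second case $\zeta$ has order $3\cdot2^{a+1}$. Then $\nu(1+\zeta)=0<\nu(1-\zeta^3)$, so $\nu(\Delta)<1$. The same argument with $\zeta^{-1}$ applies to $\overline\Delta$, and $S_0=\Delta\overline\Delta$.
\end{proof}

\subsection{Smoothness of the Cuspidal Cubics}

\begin{thm}\label{thm:cusp}
Let $\eta^2\ne1$. If $\eta$ has order $2^a$ or $3\cdot2^a$, then $F_\eta$ is smooth. For all other $\eta$, the representation $\pi_\eta$ has no smooth invariant cubic. For all other odd $\eta$, it does not even have a smooth $L_2(p)$-invariant cubic.
\end{thm}
\begin{proof}
Suppose that $\eta$ has one of the two orders. Then $S_0\ne0$ by Lemma \ref{lem:val}. After dividing $\Theta(x,x,x)$ by $3\Theta(1,1,-2)$, Lemma \ref{lem:coeff} gives
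\[
F_\eta=K+\sum r_{\mathbf c}\,x_{c_1}x_{c_2}x_{c_3},\qquad r_{\mathbf c}^2=4S(\mathbf c)/S_0,
\]
where the sum runs over the three-element subsets of $k^\times$ with sum zero. For order $2^a$ we have $\nu(4S(\mathbf c))>2=\nu(S_0)$. For order $3\cdot2^a$ we have $\nu(4S(\mathbf c))\ge2>\nu(S_0)$. In both cases $r_{\mathbf c}\in\fm$, so $F_\eta$ is smooth by Lemma \ref{lem:two}.

For the converse, Lemma \ref{lem:tri} allows us to assume that $\eta$ is odd. Let $t$ generate the odd part of $T$, and put $\lambda=\eta(t)$. Then $t\in L_2(p)$, and its eigenvalues are those of $2^a$ regular representations of $\langle t\rangle$ with $\lambda$ and $\lambda^{-1}$ removed. If $t$ fixes a smooth cubic, then $\lambda^{-2}\in\{\lambda,\lambda^{-1}\}$ by Lemma \ref{lem:eigen}. Hence $\lambda^3=1$.
\end{proof}

\subsection{Weil Representations}\label{sub:weil}
The group $L_2(p)$ has two nontrivial irreducible representations of dimension less than $p-1$, the Weil representations. The outer automorphism exchanges them. Let $W$ be one of them. If $p\equiv3\pmod4$, then $\dim W=(p-1)/2$ and the other one is $W^*$. If $p\equiv1\pmod4$, then $\dim W=(p+1)/2$ and $W$ is self-dual.

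\begin{lem}\label{lem:weil3}
Let $p\equiv3\pmod4$. Then $W\otimes W\otimes W^*$ has no nonzero invariant, and $W$ has a unique invariant trilinear form up to scalars. This form is alternating if $p\equiv7\pmod8$. If $p\equiv3\pmod8$, it is symmetric and its cubic $f$ is smooth.
\end{lem}
\begin{proof}
For $\eta$ of order $4$, the restriction of $\pi_\eta$ to $L_2(p)$ is $W\oplus W^*$. By Lemma \ref{lem:tri} for $\eta$ and $\eta\varepsilon$, the space of $L_2(p)$-invariant trilinear forms on it has dimension $2$. This dimension also equals $2n+6n'$, where $n$ and $n'$ count the invariants of $W^{\otimes3}$ and $W\otimes W\otimes W^*$. So $n=1$ and $n'=0$.

The characters $\eta$ and $\eta\varepsilon$ are odd exactly when $p\equiv3\pmod8$. In that case $F_\eta$ is the sum of an invariant cubic on $W$ and one on $W^*$. Both summands are smooth by Theorem \ref{thm:cusp}.
\end{proof}

\begin{lem}\label{lem:weil1}
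Let $p\equiv1\pmod8$. Up to scalars, $W$ has a unique invariant quadric $Q$ and a unique invariant cubic $f$. If $\ell(y)\ne0$ is linear and $h(y)$ is a general cubic, then $f(x)+\ell(y)Q(x)+h(y)$ is smooth.
\end{lem}
\begin{proof}
The space $W$ is the even part of the Weil representation $\omega$ of $\SL_2(p)$ on functions on $k$, see \cite{Ger}. We use coordinates $x_c=x_{-c}$ for $c\in k$. The invariant quadric is $Q=\sum_cx_cx_{ic}$, where $i^2=-1$.

The character of $\omega$ is $p$ at the identity, and $\pm\sqrt p$ on the two nontrivial unipotent classes. It is $1$ on the negatives of all these elements. On the rest of a split torus it is the quadratic character, and on the rest of a nonsplit torus it is minus the quadratic character. Its cubes therefore add up to $p^3+p^2-p(p+1)=|\SL_2(p)|$. So the invariants of $\omega^{\otimes3}$ are spanned by one function $\theta$ on $k^3$.

Invariance under the unipotent subgroup shows that $\theta$ is supported on the cone $c_1^2+c_2^2+c_3^2=0$. The split torus multiplies $\theta(0)$ by its quadratic character, so $\theta(0)=0$. The orthogonal group of $c_1^2+c_2^2+c_3^2$ commutes with $\SL_2(p)$, is generated by reflections, and is transitive on nonzero isotropic vectors. We may thus assume that $\theta=\pm1$ on these vectors.

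Since $-1$ and $-2$ are squares, changing the sign of a coordinate fixes a nonzero isotropic vector, and so does exchanging two coordinates. Hence $\theta$ is symmetric and even in each variable. It follows that $f=\sum\theta(\mathbf c)x_{c_1}x_{c_2}x_{c_3}$ is the unique invariant cubic.

Collecting terms shows that $f/24$ has integer coefficients. With $j^2=-2$, we have modulo $2$
\[
Q\equiv x_0^2,\qquad f/24\equiv\sum_{c\in k^\times/\pm1}x_c^2x_{jc}+x_0\cdot(\text{a quadric}).
\]
As in Lemma \ref{lem:two}, $Q$ and the partial derivatives of $f$ have no common nontrivial zero. So $f+\ell Q+h$ has no singular point with $y=0$. Bertini's theorem handles the points with $y\ne0$.
\end{proof}

\section{Cubics with $L_d(q)$-Action}\label{sec:proj}
Let $p=(q^d-1)/(q-1)$ with $d\ge3$. Since $p$ is prime, $d$ is odd. Let $V$ be the deleted permutation module on the points of $\PP^{d-1}(\FF_q)$. Put $\Fcol=\sum x_ix_jx_l$, where the sum runs over the three-element sets of collinear points.

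\begin{lem}\label{lem:pencil}
The forms $\Fpt$ and $\Fcol$ are a basis of the $L_d(q)$-invariant cubics on $V$, and
\begin{equation}\label{eq:hyp}
\Fhyp=q^{-d/2}\big((q-2)\Fpt+6\Fcol\big).
\end{equation}
A permutation of the points that fixes $\Fcol$ on $V$ lies in $\PGamL_d(q)$.
\end{lem}
\begin{proof}
There are four orbits of cubic monomials. Their sums restrict on $V$ to $\Fpt$, $-\Fpt$, $\Fcol$ and $\frac13\Fpt-\Fcol$. At the vector $e_i+e_j-2e_l$, the form $\Fpt$ equals $-6$. The form $\Fcol$ equals $-2$ there if $i,j,l$ are collinear, and $0$ otherwise. This proves independence. It also proves the last claim, by the fundamental theorem of projective geometry.

A set of points of rank $r$ lies in $(q^{d-r}-1)/(q-1)$ hyperplanes. Expanding the cubes and using $\sum x_i=0$, we obtain
\[
\sum_H\Big(\sum_{i\in H}x_i\Big)^3=q^{d-3}(6\Fcol-2\Fpt)+q^{d-2}\Fpt ,
\]
which is \eqref{eq:hyp}.
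\end{proof}

The same orbit count shows that a $3$-transitive group has only the multiples of the Clebsch form as invariant cubics on its deleted permutation module.

Let $i\mapsto i^\perp$ be the standard polarity, and define $(\iota x)_i=q^{-(d-2)/2}\sum_{j\in i^\perp}x_j$. The same count of hyperplanes shows that $\iota^2=1$ on $V$. The map $\iota$ induces the inverse transpose automorphism of $L_d(q)$, and it exchanges $\Fpt$ and $\Fhyp$. So the group $\Aut(L_d(q))=\PGamL_d(q)\rtimes\langle\iota\rangle$ acts on $V$.

\begin{prop}\label{prop:projsmooth}
The Clebsch cubic is smooth for every $p$. The form $\Fpt+t\Fhyp$ is smooth for all but finitely many $t$. If $q\equiv3\pmod4$, it is smooth for $t=\pm1$.
\end{prop}
\begin{proof}
At a singular point of the Clebsch cubic, all the $x_i^2$ are equal. This contradicts $\sum x_i=0$, because $p$ is odd. The argument works over $\calO/\fm$ as well as over $\CC$. The second claim follows since smoothness is an open condition.

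By \eqref{eq:hyp}, the form $\Fpt\pm\Fhyp$ is proportional to $\Fpt+(6/\lambda)\Fcol$, where $\lambda=q-2\pm q^{d/2}$. Let $q\equiv3\pmod4$. Then $\QQ_2(\sqrt q)$ is a quadratic extension of $\QQ_2$, and $\lambda$ has norm $(q-2)^2-q^d\equiv2\pmod4$. So $\nu(\lambda)=1/2$ and $6/\lambda\in\fm$. The reduction modulo $\fm$ is thus the Clebsch cubic, which is smooth.
\end{proof}

\section{Full Automorphism Groups of Cubics Admitting Order-$p$ Action}
In this section we prove Theorems \ref{thm:main} and \ref{thm:converse}. Let $F$ be a smooth cubic form on $V$, and let $P\ne1$ be a Sylow $p$-subgroup of $G=\Aut(F)$. It is normal in $G$ if and only if its image is normal in $\Aut(X)$.

\subsection{Case of a Normal Sylow Subgroup}\label{sub:normal}
Suppose that $P$ is normal and contains a regular element $g$ of order $p$. Choose coordinates $x_c$, $c\in k^\times$, on which $g$ acts by $\psi(c)$. A cubic monomial fixed by $g$ is either squarefree or of the form $x_c^2x_{-2c}$. Smoothness at the coordinate points forces every $x_c^2x_{-2c}$ to occur in $F$. The endomorphism $(t_c)\mapsto(t_c^2t_{-2c})$ of the diagonal torus has finite kernel, so it is surjective. We can therefore rescale the coordinates to get $F=K+R$, with only squarefree monomials in $R$.

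Since $P$ is abelian and contains $g$, its weight spaces are the coordinate lines. So $G$ consists of monomial matrices. A monomial matrix fixes $F$ if and only if it fixes both $K$ and $R$. This is case (1).

\subsection{Some Group-theoretic Analysis}
From now on $P$ is not normal. Recall that a component of $G$ is a subnormal quasisimple subgroup, and that distinct components commute.

\begin{lem}\label{lem:component}
The group $G$ has a component of order divisible by $p$.
\end{lem}
\begin{proof}
Suppose not. Then the generalized Fitting subgroup of $G$ is $O_p(G)\times N$, where $N$ is a normal subgroup of order prime to $p$. This subgroup contains its centralizer. Since $P$ is abelian and $P\ne O_p(G)$, the action of $P$ on $N$ is nontrivial. By coprime action, $P$ acts nontrivially on a $P$-invariant Sylow $r$-subgroup $N_r$ of $N$, for some prime $r$.

Choose an irreducible $N_rP$-summand of $V$ on which $[N_r,P]$ acts nontrivially. The image of $N_rP$ on it is solvable and has a non-normal Sylow $p$-subgroup. By It\^o's theorem \cite[Chapter 14]{Isa}, such a linear group has degree at least $p-1$. So the summand is $V$. As $p\nmid\dim V$, Clifford theory shows that $N_r$ is irreducible on $V$. Hence $p-1$ is a power of $r$, and $r=2$. The center of $N_r$ then contains $-1$, which does not fix $F$.
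\end{proof}

\begin{prop}\label{prop:list}
Let $L$ be a component of $G$ of order divisible by $p$. Then either $L=L_2(p)$, or $V$ is the deleted permutation module of $L$, and $L$ is $A_p$ or $L_d(q)$ with $d\ge3$.
\end{prop}
\begin{proof}
Let $H$ be the image of $L$ on a nontrivial irreducible summand of $V$. A prime dividing $|Z(L)|$ also divides $|L/Z(L)|$, so $p$ divides $|H|$. The center of $H$ consists of scalars of determinant one, so its order is prime to $p$. The reduction of the summand modulo $p$ has a nontrivial composition factor, and $H$ is faithful on it. Thus Theorem \ref{thm:BZ} applies.

Case (d) is excluded by (F1). In cases (a)--(c) the summand has codimension at most one, so $L=H$. In case (b) we would have $-1\in G$, which is impossible.

Consider cases (a) and (c). By Lemma \ref{lem:eigen}, elements of order $5$ in $G$ have rational trace. This excludes $3J_3$ by (F4). In $\SU_d(q)$, take a transvection if $q$ is even, and $\mathrm{diag}(1,-1,\dots,-1)$ if $q$ is odd. By (F5), these involutions have traces
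\[
-\frac{q^{d-1}+q}{q+1}\qquad\text{and}\qquad-\frac{q^{d-1}-1}{q+1},
\]
contradicting Lemma \ref{lem:eigen}. That lemma also excludes the extra representations in (F2) and (F3). So $V$ is the deleted permutation module. If $L$ is $3$-transitive, then $F$ is the Clebsch form and $L<S_p<G$. In that case $L$ is subnormal in $S_p$, so $L=A_p$. This removes $M_{11}$, $M_{23}$ and $L_2(p-1)$.

In case (e), the Sylow $p$-subgroups are abelian, so $L/Z(L)=L_2(p^n)$ for some $n$. A nontrivial representation of $\SL_2(p^n)$ has degree at least $(p^n-1)/2$, so $n=1$.

It remains to exclude $L=\SL_2(p)$. By Lemma \ref{lem:eigen}, the $(-1)$-eigenspace $V_-$ of the central involution has dimension at most $(p-1)/2$. Thus $p\equiv1\pmod4$, and $V_-$ is an irreducible symplectic representation of dimension $(p-1)/2$. The other eigenspace is too small to carry a nontrivial action of $L_2(p)$. Since $V_-$ has no invariant form of degree $1$, $2$ or $3$, the form $F$ does not involve its coordinates. This contradicts smoothness.
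\end{proof}

\subsection{Case of a Reducible Component}

\begin{prop}\label{prop:red}
If the component $L$ is reducible on $V$, then $L=L_2(p)$ and $V=W\oplus V^L$ for a Weil representation $W$. With respect to this decomposition, case (6) or (7) of Theorem \ref{thm:main} holds.
\end{prop}
\begin{proof}
By Proposition \ref{prop:list}, we have $L=L_2(p)$ and $V=W\oplus V'$.

Let $p\equiv1\pmod4$. Then $V'$ is trivial for dimension reasons. The eigenvalues other than $1$ of an element of order $p$ are the $\psi(c)$ with $c$ in one square class. By Lemma \ref{lem:eigen}, $-2$ is a square, so $p\equiv1\pmod8$. By Lemma \ref{lem:weil1}, $F=bf+\ell Q+h$ for some $b\in\CC$. If $b=0$, then $X$ is singular along $y=Q(x)=0$. So we may take $b=1$.

Let $p\equiv3\pmod4$. Then $V'$ is trivial, $W^*$ or $W$, and we apply Lemma \ref{lem:weil3}. If $V=W\otimes\CC^2$, an invariant trilinear form on $V$ is the product of the one on $W$ with a trilinear form on $\CC^2$. Note that $\CC^2$ has no nonzero alternating trilinear form, and that $W$ has no invariant quadric. It follows that for $p\equiv7\pmod8$ no invariant cubic involves the coordinates of $W$. So $p\equiv3\pmod8$.

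For $V=W\otimes\CC^2$, the binary cubic on $\CC^2$ must be smooth, and hence is a sum of two cubes. In all three cases we can therefore write $F=f(x)+h(y)$, with $L$ preserving both summands. If $V'$ were nontrivial, then $L$ would be a diagonal subgroup of $L_2(p)\times L_2(p)<G$, which is not subnormal. So $V'=V^L$.

Suppose that $L$ is normal in $G$. Each element of $G$ preserves $W$, and so induces an inner automorphism of $L$. Hence $G=L\times C_G(L)$. The centralizer acts on $W$ by scalars that fix $f$, so $C_G(L)=\mu_3\times\Aut(h,\ell)$. If $h$ were equivalent to $f$, exchanging the summands would move $L$. This is case (6).

Suppose that $L$ has a conjugate $L'\ne L$. Then $L'$ is perfect and commutes with $L$, so it acts trivially on $W$. Therefore $\dim V^L\ge\dim W$. This forces $p\equiv3\pmod8$, and $L'$ acts on $V^L$ by a Weil representation. So $h$ is equivalent to $f$. A third conjugate would act trivially on $V$. Hence $G$ permutes the two summands, and the preceding argument gives $G=(\mu_3\times L)\wr C_2$. This is case (7).
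\end{proof}

\subsection{Case of an Irreducible Component}

\begin{prop}\label{prop:irr}
If the component $L$ is irreducible on $V$, then $L$ is normal in $G$, and one of the cases (2)--(5) of Theorem \ref{thm:main} holds.
\end{prop}
\begin{proof}
By Schur's lemma, $C_G(L)=\mu_3$. So $L$ is the only component, and $\Aut(X)$ embeds in $\Aut(L)$. In each case of Proposition \ref{prop:list}, the action on $V$ extends to $\Aut(L)$. Thus $\Aut(X)$ is the stabilizer of $X$ in $\Aut(L)$.

For $L=A_p$ we obtain (2).

For $L=L_d(q)$, Lemma \ref{lem:pencil} puts $F$ in the pencil spanned by $\Fpt$ and $\Fhyp$. These two forms are Clebsch forms, and $S_p$ does not embed in $\Aut(L)$. So $F=\Fpt+t\Fhyp$ with $t\in\CC^\times$. The group $\PGamL_d(q)$ fixes every member of the pencil, and $\iota$ sends $t$ to $1/t$. This gives (3).

For $L=L_2(p)$, the representation $V$ is the restriction of some $\pi_\eta$ with $\eta^4\ne1$. By Lemma \ref{lem:tri}, we may assume that $\eta$ is odd, after replacing it by $\eta\varepsilon$ if necessary. By Theorem \ref{thm:cusp}, its order is $2^a$ or $3\cdot2^a$. If $p\equiv1\pmod4$, then $F=F_\eta$. If $p\equiv3\pmod4$, then $F$ lies in the pencil spanned by $F_\eta$ and $F'_\eta=F_{\eta\varepsilon}$, and $\eta\varepsilon$ has the same order as $\eta$. The elements of $\PGL_2(p)\setminus L$ fix $F_\eta$ and change the sign of $F'_\eta$. This gives (4) and (5).
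\end{proof}

The seven cases are distinguished by their groups and by whether $L$ is irreducible. This completes the proof of Theorem \ref{thm:main}.

\begin{proof}[Proof of Theorem \ref{thm:converse}]
The smoothness claims follow from Theorem \ref{thm:cusp}, Lemmas \ref{lem:weil3} and \ref{lem:weil1}, and Proposition \ref{prop:projsmooth}.

Let $F$ be a smooth form as in (2)--(7), and let $L_0$ be the simple group used to construct it. In (6) and (7) we let $L_0$ act on the variables $x$ only. The Sylow $p$-subgroups of $L_0$ are not normal, so neither are those of $G$. Let $L$ be a component as in Lemma \ref{lem:component}. By the proofs of Propositions \ref{prop:red} and \ref{prop:irr}, it suffices to show that $L_0$ is a component.

Consider (6) and (7). If $L$ were irreducible, every element of order $p$ in $G$ would lie in $L$ and be regular. This fails for the elements of $L_0$. So $V=W\oplus V^L$ as in Proposition \ref{prop:red}. The perfect group $L_0$ preserves both summands and acts nontrivially on exactly one. If that summand is $W$, then $L_0=L$. Otherwise $p\equiv3\pmod8$ and $F|_{V^L}$ is equivalent to $f$, so $L_0$ is the second component in (7).

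Consider (2)--(5), where $L_0$ is irreducible. The groups in Proposition \ref{prop:red} have reducible subgroups of index at most two, so $L$ is irreducible. Since $G/L$ is solvable, $L_0$ is contained in $L$. If $L=L_2(p)$, then $L_0=L$, because proper subgroups of $L_2(p)$ of order divisible by $p$ are solvable. Otherwise $L$ permutes $p$ linear forms that span $V^*$ and have sum zero, and $L_0$ is transitive on them. There are three possibilities.

If $L_0=A_p$, then $L=L_0$.

If $L_0=L_2(p)$, then it has a subgroup of index $p$, so $p=11$ by Galois' theorem. Then $L=A_{11}$ and $X$ is the Clebsch cubic. This was excluded in (5). It is impossible in (4), since $\PGL_2(11)$ does not embed in $S_{11}$.

If $L_0=L_d(q)$, its subgroups of index $p$ are the stabilizers of points and of hyperplanes \cite{Gur}. The stabilizer of a point $i$ fixes only the multiples of $x_i$ in $V^*$. After applying $\iota$ if necessary, $L$ therefore permutes the $x_i$. It fixes $\Fpt$ and $F$, and hence $\Fcol$. Lemma \ref{lem:pencil} now gives $L=L_0$.
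\end{proof}

\section{More Consequences}

\subsection{Primes with Primitive Root $-2$}
Assume that $-2$ is a primitive root modulo $p$. Put $n=p-1$, $M=2^n-1$, and $y_i=x_{(-2)^i}$ for $i\in\ZZ/n$. Then $K=\sum y_i^2y_{i+1}$ is the Klein form, and $\Gamma=\mu_M\rtimes\langle\sigma\rangle$. Here $\sigma$ is the cyclic shift, and $\xi\in\mu_M$ multiplies $y_i$ by $\xi^{(-2)^i}$. By \cite{GLMV}, we have $\Aut(K)=\Gamma$.

For a three-element subset $I\subset\ZZ/n$, the element $\xi$ multiplies $y_I=\prod_{i\in I}y_i$ by $\xi^{w(I)}$, where
\[
w(I)=\sum_{i\in I}(-2)^i\in\ZZ/M .
\]
Call $I$ \emph{equilateral} if it is a coset of a subgroup of order $3$. If $3\mid n$, put $m_0=1+2^{n/3}+2^{2n/3}$. This number divides $M$, and for equilateral $I$ the weight $w(I)$ is a unit times $m_0$.

Let $\calD$ be the set of numbers $\gcd(M,w(I_1),\dots,w(I_r))$ with $r\ge1$, where the $I_j$ are not equilateral and $p\mid w(I_j)$. The elements of $\calD$, and $m_0$, are multiples of $3p$.

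\begin{thm}\label{thm:solvable}
Let $-2$ be a primitive root modulo $p$. Up to conjugacy, the groups $\Aut(F)$ in case (1) of Theorem \ref{thm:main} are exactly the following subgroups $G$ of $\Gamma$. Here $G\cap\mu_M=\mu_m$ and $e=[G:\mu_m]$.
\begin{enumerate}[(a)]
\item $G=\Gamma$.
\item $m\in\calD$.
\item $3\mid n$ and $m=\gcd(m',m_0)$ with $m'\in\calD$, and either $3\nmid e$ or $G$ splits over $\mu_m$.
\item $3\mid e$ and $m=m_0$, and $G$ splits over $\mu_m$.
\end{enumerate}
\end{thm}
\begin{proof}
We first interpret the splitting condition. Suppose that $m\mid m_0$ and $3\mid e$. Choose $\tau\in G$ lying over $\sigma^{n/e}$, and write $\tau^{e/3}=\xi\sigma^{n/3}$. Then $\tau^e=\xi^{m_0}$, and this does not depend on the choice of $\tau$. For equilateral $I$, the element $\tau^{e/3}$ fixes $y_I$ if and only if $\xi^{m_0}=1$. This holds exactly when $G$ splits over $\mu_m$.

Let $G=\Aut(F)$ be as in case (1). By \S\ref{sub:normal}, $G$ is the stabilizer of $R$ in $\Gamma$. So $m$ is the greatest common divisor of $M$ and the weights of the monomials of $R$, and these weights are multiples of $p$. If $R=0$, we get (a). If $R\ne0$ has no equilateral monomial, we get (b). If it has monomials of both kinds, we get (c) by the first paragraph. If it has only equilateral monomials, then $\sigma^{n/3}\in G$, and we get (d).

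Conversely, (a) is realized by $K$. In (b) and (c), choose sets $I_1,\dots,I_r$ defining $m$ or $m'$ respectively, and add one equilateral set in (c). In (d), take just one equilateral set $I_1$. For each chosen set $I$, the stabilizer in $G$ of the line $\CC y_I$ acts trivially on that line. So the sum $R_I$ of the $G$-orbit of $y_I$ is nonzero.

Let $R$ be a general linear combination of the $R_I$. Since $\Gamma$ is finite, an element of $\Gamma$ that fixes $R$ fixes each $R_I$. It therefore preserves the $G$-orbit of $I_1$. The stabilizer of $I_1$ in $\langle\sigma\rangle$ is trivial in (b) and (c), and lies in the image of $G$ in (d). So our element lies in $G\mu_M$. An element of $\mu_M$ that fixes all the $R_I$ lies in $\mu_m$. Hence the stabilizer of $R$ in $\Gamma$ is $G$.

For small $t\ne0$, the form $K+tR$ is smooth. Smooth cubics are GIT stable, so Luna's slice theorem embeds $\Aut(Z(K+tR))$ in $\Aut(Z(K))=\Gamma/\mu_3$. Its Sylow $p$-subgroup is therefore normal, and \S\ref{sub:normal} gives $\Aut(K+tR)=G$.
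\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:examples}]
The number $-2$ is a primitive root modulo $13$ and modulo $23$. Up to scaling, there are $p-2$ ordered triples in $k^\times$ with sum zero. Three of them have a repeated entry, and two are equilateral if $3\mid n$. So the non-equilateral sets $I$ with $p\mid w(I)$ form one translation class for $p=13$, and three for $p=23$.

For $p=13$, the class is that of $\{0,3,5\}$, with weight $-39$. Here $M=4095$ and $m_0=273$. Thus $\calD=\{39\}$ and $\gcd(39,m_0)=39$. Dividing the groups of Theorem \ref{thm:solvable} by $\mu_3$ gives the ten solvable groups. Among the other cases of Theorem \ref{thm:main}, only (2) and (3) with $(d,q)=(3,3)$ apply. All three resulting groups occur by Theorem \ref{thm:converse}.

For $p=23$, the classes are those of $\{0,2,6\}$, $\{0,7,10\}$ and $\{0,8,13\}$, with weights $69$, $897$ and $-7935$. Since $M=3\cdot23\cdot89\cdot683$, we get $\calD=\{69\}$ and the five solvable groups. Among the other cases, only (2), (4) and (5) apply, and all of them occur.
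\end{proof}

\subsection{Actions of $\PGL_2(p)$}

\begin{proof}[Proof of Corollary \ref{cor:pgl}]
A character $\eta$ of order $2^a$ or $3\cdot2^a$ with $\eta^2\ne1$ exists exactly when $p\not\equiv1\pmod{12}$. In that case Theorem \ref{thm:cusp} gives the required action.

Let $p\equiv1\pmod{12}$. Then cases (4), (5) and (7) of Theorem \ref{thm:main} do not arise, and the groups in (1)--(3) contain no copy of $L_2(p)$. In (6), the group $\Aut(h,\ell)$ has degree $(p-3)/2$, so the only copy of $L_2(p)$ is the direct factor. Only inner automorphisms are induced on it. Hence $\PGL_2(p)$ does not act faithfully.

Finally, $\Aut(X)\cong\PGL_2(p)$ holds exactly in case (4). This case requires $a\ge3$ or $3\mid p+1$, and then it occurs by Theorem \ref{thm:converse}.
\end{proof}

\end{document}
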